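\documentclass[12pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\fwe}{fwe}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

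\begin{document}

\title{The minimum number of Clifford orbits\\ in projective and unitary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bannai, Oura and Zhao described the conjugate invariants of the complex Clifford group $\cX_m$ by doubly-even self-dual codes, and applied them to orbits that are projective designs of strength $4$ and $5$.
We determine how many orbits are needed for large strength.
For every sufficiently large even $t=2e$ and all sufficiently large $m$, the minimum number of $\cX_m$-orbits in a projective $t$-design is exactly the number of inequivalent doubly-even self-dual codes of length $(e,e)$.
The minimum is attained without weights.
This number is $2^{(1/8+o(1))t^2}$, whereas the previous upper bound, for weighted designs, was $2^{(1/2+o(1))t^2}$.
In the same range we find the exact minimum number of double cosets of $\cX_m$ in a unitary $t$-design.
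For odd $t$ both minima are determined up to a factor $1+2^{-t/6}$.
The proofs rest on a central limit theorem for weight enumerators of large genus.
\end{abstract}

\section{Motivation and Background}

The complex Clifford group $\cX_m\subset U(2^m)$ is a unitary $3$-design \cite{Webb}, and in dimension greater than two no finite group is a unitary $4$-design \cite{BNRT}.
To reach higher strength one has to select special orbits, or to put several orbits together.
Zhu--Kueng--Grassl--Gross \cite{ZKGG} constructed orbits that are projective $4$-designs and raised the question of higher strength.
Bannai--Oura--Zhao \cite{BOZ}, extending the work of Nebe--Rains--Sloane \cite{NRS}, showed that the conjugate invariants of $\cX_m$ are spanned by weight enumerators of doubly-even self-dual codes of length $(N_1,N_2)$.
Writing $a_{N_1,N_2}$ for the number of such codes up to equivalence, they deduced from $a_{4,4}=a_{5,5}$ that these orbits are $5$-designs.

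For general $t$ the basic question is how many orbits a $t$-design requires.
The closest earlier result is due to Gross--Nezami--Walter \cite[Section 6]{GNW}.
By Carath\'eodory's theorem they obtained a weighted projective $t$-design whose number of orbits does not depend on $m$.
Their bound is essentially the number of equations to be solved, which is $2^{(1/2+o(1))t^2}$.
For unitary designs the role of orbits is played by double cosets $\cX_mU\cX_m$.
Double cosets of finite groups were used for this purpose by Bannai--Nakahara--Zhao--Zhu \cite{BNZZ}.

In the other direction, the Fisher type argument of Delsarte--Goethals--Seidel \cite{DGS} shows that a projective $2e$-design needs at least $a_{e,e}$ orbits.
The Fisher type bound for the number of \emph{points} is rarely attained: in dimension greater than two, tight projective designs have bounded strength \cite{BH}.
Our main result, Theorem~\ref{thm:main}, says that the opposite is true for the number of Clifford \emph{orbits}.
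For every large $e$, and $m$ large in terms of $e$, there is an unweighted projective $2e$-design consisting of exactly
\[
a_{e,e}=(1+o(1))\,\frac{1}{(e!)^2}\prod_{i=0}^{e-2}(2^i+1)
\]
orbits, and every larger number of orbits occurs as well for large $m$.
The corresponding bound for double cosets in a unitary $2e$-design is also attained.

The proof has two parts.
We first show that the harmonic parts of the enumerators of indecomposable codes become independent Gaussian variables as $m\to\infty$, and that their values can be prescribed.
That small contractions of a tensor force Gaussian behaviour is the principle behind the fourth moment theorem of Nualart--Peccati \cite{NP}.
This turns the design problem into a cubature problem for a Gaussian measure with graded variables.
We then solve the cubature problem with the least possible number of nodes, using the very fast growth of the number of codes.
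One step adapts the topological method of Bondarenko--Radchenko--Viazovska \cite{BRV}.

Logarithms are to base $2$ throughout.

\section{Clifford group and invariant designs}

Put $d=2^m$ and identify $\CC^d$ with $(\CC^2)^{\otimes m}$, with standard basis indexed by $\FF_2^m$.
The \emph{complex Clifford group} $\cX_m$ is generated by the permutation matrices of $\AGL(m,2)$ and by the matrices
$\frac1{\sqrt2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ and $\diag(1,\sqrt{-1})$ acting on one tensor factor.
It is finite, contains the eighth roots of unity, is closed under transposition, and normalizes the Pauli group.

We treat two cases together and distinguish them by $\kappa\in\{1,2\}$.
\begin{itemize}
\item For $\kappa=1$, let $\Omega$ be the unit sphere of $\CC^d$ and $G=\cX_m$.
\item For $\kappa=2$, let $\Omega=U(d)$ and $G=\cX_m\times\cX_m$, acting by $U\mapsto gUh^{-1}$.
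\end{itemize}
Let $\EE$ denote the integral against the invariant probability measure of $\Omega$, and let $P\Omega$ be the quotient of $\Omega$ by scalars.
Let $\Hom_{(N_1,N_2)}$ be the space of functions on $\Omega$ given by polynomials that are homogeneous of degree $N_1$ in the entries and of degree $N_2$ in their conjugates.
Note that $\Hom_{(j,j)}\subseteq\Hom_{(t,t)}$ for $j\le t$.

\begin{definition}
A finite set $X\subset P\Omega$ is a \emph{$t$-design} if the average of $f$ over $X$ equals $\EE f$ for every $f\in\Hom_{(t,t)}$.
It is called \emph{projective} for $\kappa=1$ and \emph{unitary} for $\kappa=2$.
It is a \emph{weighted} $t$-design if the same holds for some positive weights with sum $1$.
\end{definition}

An element of $G$ is \emph{scalar} if its components are scalar matrices.
An orbit in $P\Omega$ is \emph{free} if its points are fixed only by scalar elements.
All free orbits have the same size.

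\begin{lemma}\label{lem:free}
The points of $\Omega$ whose orbit in $P\Omega$ is not free lie in finitely many submanifolds of codimension at least $d/2$.
\end{lemma}

\begin{proof}
Let $g\in\cX_m$ be non-scalar, with an eigenspace $E$.
There is a Pauli matrix $P$ with $Q=g^{-1}PgP^{-1}\ne I$.
As $Q$ lies in the Pauli group, its fixed space has dimension at most $d/2$.
This space contains $E\cap PE$, so $\dim E\le 3d/4$.
This settles $\kappa=1$.

For $\kappa=2$, suppose $gU=\mu Uh$ with $(g,h)$ non-scalar.
Then $g$ is non-scalar, and $\mu$ is a ratio of eigenvalues of $g$ and $h$.
For given $g,h,\mu$ the solutions form a coset of the centralizer of $g$, which has dimension at most $3d^2/4$.
\end{proof}

\section{Doubly-even self-dual codes}

A binary code of length $(N_1,N_2)$ is a subspace of $\FF_2^{N_1+N_2}$, whose coordinates are divided into a first block of size $N_1$ and a second block of size $N_2$.
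As in \cite{BOZ}, $\wt(x)$ is the number of ones of $x$ in the first block minus the number in the second.
From now on a \emph{code} means a self-dual code of this kind in which all weights are divisible by $4$.

Codes exist if and only if $N_1\equiv N_2\pmod 8$.
Necessity follows from Theorem~\ref{thm:known}, applied to the scalars in $\cX_m$.
For sufficiency take direct sums of the code $g_{1,1}=\{00,11\}$ of length $(1,1)$ and of extended Hamming codes of length $(8,0)$ or $(0,8)$.
If a code has a word with exactly two ones, then they lie in different blocks and support a direct summand $g_{1,1}$.

\begin{definition}
A \emph{tuple} $\bC=(C_1,\dots,C_\kappa)$ consists of $\kappa$ codes of the same length $(N_1,N_2)$.
Its \emph{degree} is $(N_1+N_2)/2$ and its \emph{charge} is $N_1-N_2$.
Its conjugate $\overline\bC$ is obtained by exchanging the blocks.
Equivalence and $\Aut\bC$ refer to the simultaneous action of $S_{N_1}\times S_{N_2}$.
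A tuple is \emph{reduced} if no $C_i$ has a word with exactly two ones.
A tuple of positive degree is \emph{indecomposable} if no nontrivial partition of the coordinates splits all the $C_i$ into direct sums.

Let $r_\kappa(N_1,N_2)$ be the number of classes of reduced tuples, with $r_\kappa(0,0)=1$, and put
\[
n_\kappa(e)=\sum_{j=0}^e r_\kappa(j,j).
\]
\end{definition}

Removing the summands $g_{1,1}$ shows that $n_1(e)=a_{e,e}$.
Put
\[
L_j=\prod_{i=0}^{j-2}(2^i+1),\qquad u_j=\frac{L_j^\kappa}{(j!)^2}.
\]
Then
\begin{equation}\label{eq:u}
\log u_j=\tfrac{\kappa}{2}j^2-2j\log j+O(j),\qquad
\frac{u_j}{u_{j+1}}\le (j+1)^2\,2^{-\kappa(j-1)}.
\end{equation}
For ordinary self-dual codes the asymptotic number of classes was found by Hou \cite{Hou}.
We need a version with two blocks and an error term.

\begin{lemma}\label{lem:count}
There is $c_0>0$ such that, uniformly for $N_1+N_2=2j$ and $N_1\equiv N_2\pmod 8$,
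\[
r_\kappa(N_1,N_2)=\bigl(1+O(2^{-c_0j})\bigr)\frac{L_j^\kappa}{N_1!\,N_2!}.
\]
\end{lemma}

\begin{proof}
We may assume that $j$ is large. Put $n=2j$ and $k=j-1$.
The function $\wt/2 \bmod 2$ is a nondegenerate quadratic form on the $2k$-dimensional space $V=\one^\perp/\langle\one\rangle$.
The codes correspond to its totally singular subspaces of dimension $k$, and there are $L_j$ of these.
Let $C$ be one of them, chosen uniformly at random.
A totally singular subspace $W$ of dimension $i$ lies in $L_{j-i}$ of them.
Hence, for any subspace $W$ of dimension $i$,
\begin{equation}\label{eq:prob}
\Pr(W\subseteq C)\le 2^{-i(k-(i+1)/2)}.
\end{equation}
In particular the proportion of non-reduced tuples is at most $\kappa n^22^{1-k}$, which gives the lower bound.
By Burnside's lemma, the upper bound follows once we show that $\sum_{\pi\ne1}\Pr(\pi C=C)$ is exponentially small in $j$.

Let $1\ne\pi\in S_{N_1}\times S_{N_2}$, and put $J=(\pi-1)V$ and $\rho=\dim J$.
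Since $\pi$ moves a word with two ones, $\rho\ge1$.
The rank of $\pi-1$ on $\FF_2^n$ is at most $\rho+2$, so $\pi$ is a product of at most $\rho+2$ transpositions.
Thus at most $n^{6\rho}$ permutations have a given $\rho$.
Suppose that $\pi C=C$.
The kernel of $\pi-1$ on $C$ is $C\cap J^\perp=(C+J)^\perp$, so
\[
\dim(\pi-1)C=\rho-\dim(C\cap J).
\]
Since $(\pi-1)C\subseteq C\cap J$, we obtain $\dim(C\cap J)\ge\rho/2$.
We also have $\dim(\pi-1)C\ge\rho-k$.

First let $\rho\le 6k/5$ and $i=\lceil\rho/2\rceil$.
The space $J$ has at most $4\cdot2^{i(\rho-i)}$ subspaces of dimension $i$. By \eqref{eq:prob},
\[
\Pr(\pi C=C)\le 4\cdot 2^{-i(k-\rho+(i-1)/2)}\le 4\cdot2^{-\rho(k-5)/20}.
\]
The sum over all such $\pi$ is exponentially small.

Next let $\rho>6k/5$ and $s=\lfloor k/20\rfloor$.
In an invariant $C$ choose $x_1,\dots,x_s$ successively so that $x_1,\pi x_1,\dots,x_s,\pi x_s$ are independent.
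If $W$ is the span obtained so far, then $x$ is excluded only when $x$, $\pi x$ or $(\pi-1)x$ lies in $W$.
This excludes a proportion at most $3\cdot2^{k/10-k/5}\le 1/2$ of $C$.
So $C$ contains at least $2^{(k-1)s}$ such sequences, out of at most $2^{2ks}$ in $V$. By \eqref{eq:prob},
\[
\Pr(\pi C=C)\le 2^{2ks-2s(k-s-1/2)-(k-1)s}=2^{-s(k-2s-2)}.
\]
This remains exponentially small after multiplication by $n!$.
\end{proof}

Introduce a variable $y_\bC$ for each class of reduced indecomposable tuples, and give it the degree and charge of $\bC$.
Degree and charge extend additively to monomials.
\emph{Degree} will refer to this grading unless we say \emph{ordinary degree}.
There are no variables of degree $1$.

The sets of coordinates that split a tuple are closed under complement and intersection.
Hence the decomposition into indecomposable tuples is unique, and monomials correspond bijectively to classes of reduced tuples.
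Let $A_j$ be the number of monomials of degree at most $j$.

\begin{corollary}\label{cor:count}
We have $A_j=O(ju_j)$ and $n_\kappa(e)=(1+o(1))u_e$.
For large $e$ and every $c$, the number of monomials of charge $c$ and degree at most $e$ is at most $n_\kappa(e)$, with equality for $c=0$.
\end{corollary}

\begin{proof}
The estimates follow from Lemma~\ref{lem:count} and \eqref{eq:u}, which also show that $A_{e-1}/u_e$ is exponentially small.
If $N_1+N_2=2e$ and $N_1\ne N_2$, then $(e!)^2/(N_1!N_2!)\le e/(e+1)$.
This loss exceeds the exponentially small errors.
\end{proof}

Given $t$, let $K$ be the number of variables of degree at most $t$.
We regard them as linear functions on $\RR^K$ satisfying $y_{\overline\bC}=\overline{y_\bC}$.
The \emph{real coordinates} are $y_\bC$ for each self-conjugate class, and $\sqrt2\operatorname{Re}y_\bC$, $\sqrt2\operatorname{Im}y_\bC$ for each pair of distinct conjugate classes.
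They inherit the degree of $\bC$.
We write $\gamma(f)$ for the integral of $f$ against the standard Gaussian measure.

\section{Weight enumerators of large genus}

Let $n=N_1+N_2$, and let $g\in U(d)$ act on $(\CC^d)^{\otimes n}$ by $g^{\otimes N_1}\otimes\overline g^{\otimes N_2}$.
We call the $n$ tensor factors \emph{legs}.
The standard basis is indexed by $m\times n$ binary matrices, with one column for each leg.
The \emph{full weight enumerator} $\fwe(C(m))$ is the sum of the basis vectors whose matrix has all rows in $C$.
Its normalization $\tau_C=d^{-n/4}\fwe(C(m))$ is a unit vector.

\begin{theorem}[{\cite{BOZ}, \cite[Theorem 4.3]{GNW}}]\label{thm:known}
For every code $C$, the tensor $\tau_C$ is fixed by $\cX_m$.
If $N_1=N_2=t$ and $m\ge t-1$, then these tensors span the space of fixed tensors.
\end{theorem}

For tensors $\sigma_1,\dots,\sigma_\kappa$ define $[\sigma_1,\dots,\sigma_\kappa]\in\Hom_{(N_1,N_2)}$ by
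\[
[\sigma_1](z)=\sigma_1^T\bigl(z^{\otimes N_1}\otimes\overline z^{\otimes N_2}\bigr),\qquad
[\sigma_1,\sigma_2](U)=\sigma_1^T\bigl(U^{\otimes N_1}\otimes\overline U^{\otimes N_2}\bigr)\sigma_2 .
\]
Thus $[\tau_C]$ is a multiple of the complete conjugate weight enumerator of \cite{BOZ}.

Let $\tr_{ab}$ be the contraction of a leg $a$ of the first block with a leg $b$ of the second.
Let $\Pi$ be the orthogonal projection onto the common kernel of all $\tr_{ab}$.
It is a real matrix and commutes with $U(d)$ and with $S_{N_1}\times S_{N_2}$.

\begin{definition}
The \emph{normalized enumerator} of a reduced indecomposable tuple $\bC$ is the $G$-invariant function
\[
F_\bC=d^{n/2}\,|\Aut\bC|^{-1/2}\,[\Pi\tau_{C_1},\dots,\Pi\tau_{C_\kappa}].
\]
It depends only on the class of $\bC$, and $F_{\overline\bC}=\overline{F_\bC}$.
We define $\Phi_m\colon\Omega\to\RR^K$ by $y_\bC\circ\Phi_m=F_\bC$.
\end{definition}

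\begin{lemma}\label{lem:span}
For $m\ge t-1$, the $G$-invariant functions in $\Hom_{(t,t)}$ are the functions $f\circ\Phi_m$, where $f$ is a linear combination of monomials of charge $0$ and degree at most $t$.
\end{lemma}

\begin{proof}
These functions are invariant and lie in $\Hom_{(t,t)}$.
Conversely, by averaging over $G$ and Theorem~\ref{thm:known}, the invariants are spanned by the functions $W_\bC=[\tau_{C_1},\dots,\tau_{C_\kappa}]$ with $\bC$ of length $(t,t)$.
We show by induction on the degree that, for every tuple $\bC$, the function $W_\bC$ is a combination of monomials in the normalized enumerators of the same charge as $\bC$ and no larger degree.

For a code $C$, take the words with $x_a=x_b$ and delete these two coordinates.
The result is a code $C^{ab}$ of length $(N_1-1,N_2-1)$, and $\tr_{ab}\tau_C$ is a multiple of $\tau_{C^{ab}}$.

If $\bC$ is not reduced, some $C_i$ has a summand $g_{1,1}$ on $\{a,b\}$.
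The relation $|z|^2=1$, or $U^*U=UU^*=I$, shows that $W_\bC$ is a multiple of $W_{\bC^{ab}}$, and induction applies.
If $\bC$ is decomposable, then $W_\bC$ is a product and induction applies again.

Finally let $\bC$ be reduced and indecomposable.
The projection $\Pi$ is a polynomial with constant term $1$ in $\sum\tr_{ab}^*\tr_{ab}$, and $\tr_{ab}^*\tr_{ab}\tau_C$ is a multiple of $\tau_{C^{ab}\oplus g_{1,1}}$.
So $W_\bC$ differs from a multiple of $F_\bC$ by a combination of functions belonging to non-reduced tuples of the same length.
These have already been treated.
\end{proof}

For a set $A$ of legs, the \emph{flattening} of a tensor along $A$ is the matrix whose rows are indexed by the legs in $A$ and whose columns are indexed by the others.

\begin{lemma}\label{lem:flat}
Let $\bC$ be reduced and indecomposable.
\begin{enumerate}
\item $\|\tau_{C_i}-\Pi\tau_{C_i}\|^2\le\binom n2/d$ for each $i$.
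\item Regard $\tau_{C_1}\otimes\dots\otimes\tau_{C_\kappa}$ as a tensor with $n$ legs of dimension $d^\kappa$.
Its flattening along any nonempty proper set of legs has operator norm at most $d^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C_i^\perp=C_i$ has no word with exactly two ones, any two coordinates agree in exactly half of the words of $C_i$.
So a proportion at most $\binom n2/d$ of the matrices occurring in $\tau_{C_i}$ have two equal columns.
Deleting them leaves a tensor annihilated by all $\tr_{ab}$. This proves the first statement.

Let $C_A$ be the subspace of words of $C$ supported in $A$.
For $m=1$, the flattening of $\fwe(C)$ is, apart from zero rows and columns, a direct sum of all-one matrices of size $|C_A|\times|C_{A^c}|$.
Hence the flattening of $\tau_C$ has norm $(|C_A||C_{A^c}|/|C|)^{m/2}$.
This is $1$ if $A$ splits $C$, and at most $d^{-1/2}$ otherwise.
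The latter case occurs for at least one $C_i$.
\end{proof}

For $m\ge K$ and $\lambda\in\RR^K$, let $D(\lambda)\in U(d)$ act as $\diag(\exp(\sqrt{-1}\lambda_l),\exp(-\sqrt{-1}\lambda_l))$ on the $l$-th factor $\CC^2$ for $l\le K$, and trivially on the other factors.
Let $\epsilon_a=1$ on the first block and $\epsilon_a=-1$ on the second, and put
\[
\chi_C(\theta)=\frac1{|C|}\sum_{x\in C}\exp\Bigl(\sqrt{-1}\,\theta\sum_{a=1}^n\epsilon_a(-1)^{x_a}\Bigr).
\]
Since $\one\in C$, this function is real and even.
If $C$ has no word with exactly two ones, then $-\chi_C''(0)=n$.

\begin{theorem}[Central limit theorem]\label{thm:clt}
Let $\omega\in\Omega$ be uniformly distributed, and put $\Psi_m(\lambda)=\Phi_m(D(\lambda)\omega)$.
As $m\to\infty$, all joint moments of the values of $\Psi_m$ converge to those of a centred Gaussian process $\Psi\colon\RR^K\to\RR^K$.
The coordinates of $\Psi$ are independent, and a coordinate belonging to $\bC$ has covariance $\prod_{l}\chi_{C_1}(\lambda_l-\lambda_l')$.
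In particular $\EE(f\circ\Phi_m)\to\gamma(f)$ for every polynomial $f$.
\end{theorem}

\begin{proof}
Put $X_\bC(\lambda)=F_\bC(D(\lambda)\omega)$.
Since $\overline{X_\bC}=X_{\overline\bC}$, it suffices to compute the mean of a fixed product of such variables.
The mean vanishes unless the total charge is $0$, in which case there are $p$ legs of each kind for some $p$.

We use the standard integration formulas.
On the sphere, $\EE(z^{\otimes p}\otimes\overline z^{\otimes p})$ is the sum of the $p!$ pairings of legs of opposite kinds, divided by $d(d+1)\cdots(d+p-1)$.
On $U(d)$ there is a sum over a pairing $\sigma_1$ of the row indices and a pairing $\sigma_2$ of the column indices, with coefficient $d^{-p}(\delta_{\sigma_1,\sigma_2}+O(1/d))$; see \cite{CS}.
The factor $d^{-p}$ cancels the factors $d^{n/2}$ in the normalized enumerators.

Each pairing contracts a network of tensors of norm at most $1$, with one vertex for each factor of the product.
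A network with a loop has value $0$, because of $\Pi$.
A network without loops has absolute value at most the product of the norms of its tensors, by repeated use of the Cauchy--Schwarz inequality.
So we may discard the terms $O(1/d)$.
By Lemma~\ref{lem:flat} we may also omit $\Pi$ in the networks without loops.
Up to $o(1)$ and the factors $|\Aut\bC|^{-1/2}$, the mean is therefore the sum of all loopless networks formed from the unit tensors
\[
T_\bC(\lambda)=(D(\lambda)\tau_{C_1})\otimes\bigotimes_{i>1}\tau_{C_i}.
\]

The matrix $D(\lambda)$ does not change the norms of flattenings.
A connected component with at least three vertices has a vertex with two different neighbours.
Contracting it with one of them gives a tensor of norm at most $d^{-1/2}$, by Lemma~\ref{lem:flat}.
Hence only the networks whose components all have two vertices survive in the limit.

A component joining $X_\bC(\lambda)$ to $\overline{X_{\bC'}(\lambda')}$ requires $\bC$ and $\bC'$ to have the same length.
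Its value is the inner product of $T_\bC(\lambda)$ and $\pi T_{\bC'}(\lambda')$, for some $\pi\in S_{N_1}\times S_{N_2}$.
This inner product factors over the $m$ rows.
Each factor has absolute value at most $1$, and those with $l>K$ equal $\prod_i|C_i\cap\pi C_i'|/|C_i|$.
So it tends to $0$ unless $\pi\bC'=\bC$, in which case it equals $\prod_l\chi_{C_1}(\lambda_l-\lambda_l')$.
For equivalent tuples there are $|\Aut\bC|$ such $\pi$.

Thus the limiting moments are given by Wick's formula, with covariance $\delta_{\bC,\bC'}\prod_l\chi_{C_1}(\lambda_l-\lambda'_l)$ between $X_\bC(\lambda)$ and $X_{\bC'}(\lambda')$.
As this covariance is real, the statement about real coordinates follows.
\end{proof}

\begin{corollary}\label{cor:onto}
Every $\xi\in\RR^K$ has a neighbourhood $B$ such that the following holds for all large $m$.
For every $\xi'\in B$ and every finite set $Y\subset P\Omega$, there is $\omega\in\Omega$ with $\Phi_m(\omega)=\xi'$ whose orbit is free and disjoint from $Y$.
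\end{corollary}

\begin{proof}
The maps $\Psi_m$ lie in a finite-dimensional space of trigonometric polynomial maps that does not depend on $m$.
By Theorem~\ref{thm:clt} and the method of moments, they converge in distribution to a centred Gaussian vector $\Psi$ in this space.
The support of $\Psi$ is a linear subspace.
The entries of $\Psi(0)$ and of the Jacobian matrix $\Psi'(0)$ are independent and have positive variance, because $\chi_C(0)=1$, $\chi_C'(0)=0$ and $\chi_C''(0)<0$.
So the support contains a map $\Psi_0$ with $\Psi_0(0)=\xi$ and $\Psi_0'(0)=I$.

By the inverse function theorem, all maps sufficiently close to $\Psi_0$ cover a fixed neighbourhood $B$ of $\xi$.
Hence, for large $m$, the set of $\omega$ for which $\Psi_m$ covers $B$ has positive measure.

By Lemma~\ref{lem:free}, the points whose orbit is not free or meets $Y$ lie in finitely many submanifolds of codimension greater than $K$, when $m$ is large.
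For almost every $\omega$, the torus $\{D(\lambda)\omega\}$ misses all of them.
A suitable point $D(\lambda)\omega$ therefore has all the required properties.
\end{proof}

\section{Cubature formulas for the Gaussian limit}

\begin{definition}\label{def:cub}
A sequence of \emph{nodes} $\xi_1,\dots,\xi_N\in\RR^K$ is a \emph{regular cubature formula of degree $t$} if there is a space $\cV$ with the following properties.
\begin{enumerate}
\item $\cV$ is closed under conjugation, is spanned by nonconstant monomials of degree at most $t$, and contains all such monomials of charge $0$.
\item $\frac1N\sum_if(\xi_i)=\gamma(f)$ for all $f\in\cV$.
\item No nonzero $f\in\cV$ has vanishing gradient at all the nodes.
\end{enumerate}
\end{definition}

In this section $t$ is large, $e=\lfloor t/2\rfloor$ and $N\ge n_\kappa(e)$.
Implied constants are absolute.
A variable or real coordinate of degree $j$ is called \emph{low} if $j\le t/4$, \emph{middle} if $t/4<j<e$, \emph{top} if $j=e$, and \emph{high} if $j>e$.
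We shall choose the coordinates of the nodes in this order.
Let $\cQ(s)$ be the space of real polynomials of degree at most $s$ in the low coordinates, with $\cQ(s)=0$ for $s<0$.
A set of points \emph{determines} a space of polynomials if no nonzero member of the space vanishes on it.

\begin{lemma}\label{lem:sizes}
We have $\dim\cQ(t)\le2^{-t\log t+O(t)}u_e$, and
\[
S:=\sum_{t/4<j<e}9^{t-2j}A_j\dim\cQ(t-2j)+\sum_{t/4<i\le j<e}A_iA_j\dim\cQ(t-i-2j)
\]
satisfies $S=o(2^{-t/6}u_e)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:count}, $\log A_j\le j\varphi(j)$, where $\varphi(j)=\kappa j/2-2\log j+c_1$ for a constant $c_1$.
Since $\varphi$ is convex and $t$ is large, $\varphi(j)\le\varphi(t/4)$ for $1\le j\le t/4$.
There are $2^s$ sequences of positive integers with sum at most $s$. Therefore
\[
\log\dim\cQ(s)\le s\bigl(\kappa t/8-2\log t+O(1)\bigr)\qquad(s\ge0).
\]
The first claim follows, because $\log u_e=\kappa t^2/8-t\log t+O(t)$.

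Consider a term of either sum with $j\le 2t/5$. This includes all nonzero terms of the second sum.
Using $t/4<j$ and $i\le j$, its logarithm is at most
\[
\kappa j(t-j)/2+O(t)\le 0.12\,\kappa t^2+O(t),
\]
so these terms are negligible.
In the remaining terms $j=e-r>2t/5$ with $1\le r<t/10$. Here
\[
9^{t-2j}\dim\cQ(t-2j)\le 9^{2r+1}A_{2r+1}\le2^{r(\kappa t/5+O(1))},
\]
while $A_j\le O(t)\,(e^22^{-\kappa(j-1)})^ru_e$ by \eqref{eq:u}.
Such a term is at most $O(t)\,(O(t^2)2^{-t/5})^ru_e$, and we sum over $r\ge1$.
\end{proof}

Below, $\|f\|$ is the norm in $L^2(\gamma)$.
A finite set of points is \emph{good} for a space $\cP$ of real polynomials if $\gamma$ is an interior point of the convex cone in $\cP^*$ generated by the evaluations at these points.
A good set determines $\cP$.
Moreover every functional close to $\gamma$ is a combination of its evaluations with all coefficients positive.

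\begin{lemma}\label{lem:sample}
Let $\cP$ be an $M$-dimensional space of real polynomials of ordinary degree at most $s$, and let $Y_1,\dots,Y_n$ be independent standard Gaussian points. Put
\[
\Delta=\sup_{f\in\cP,\ \|f\|=1}\left(\Bigl|\frac1n\sum_if(Y_i)-\gamma(f)\Bigr|+\Bigl|\frac1n\sum_i|f(Y_i)|-\gamma(|f|)\Bigr|\right).
\]
Then the mean of $\Delta$ is at most $5\sqrt{M/n}$, and $\gamma(|f|)\ge3^{-s}\|f\|$ for $f\in\cP$.
If $n\ge100\cdot9^sM$, then the points are good for $\cP$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Expand $f$ in an orthonormal basis.
By Cauchy--Schwarz, the supremum of the first term has mean at most $\sqrt{M/n}$.
The same holds for the supremum of $|\frac1n\sum\pm f(Y_i)|$ with independent random signs.
The symmetrization and contraction inequalities \cite[Lemma 6.3 and Theorem 4.12]{LT}, which cost a factor $2$ each, then bound the second term by $4\sqrt{M/n}$.

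Hypercontractivity \cite[Theorem 5.10]{Janson} gives $\gamma(f^4)^{1/4}\le3^{s/2}\|f\|$, and H\"older's inequality gives $\gamma(|f|)\ge3^{-s}\|f\|$.

If the points are not good, there is $f$ with $\|f\|=1$, $\gamma(f)\le0$ and $f(Y_i)\ge0$ for all $i$.
Then $\Delta\ge\gamma(|f|)-\gamma(f)\ge3^{-s}$.
The last claim follows from Markov's inequality.
\end{proof}

Put $n=\lfloor N/8\rfloor$, and fix $\mu_1,\dots,\mu_n\in\{4,5\}$ with sum $N-4n$.
The next lemma uses the topological method of \cite{BRV}, with random points in place of a partition of the space.

\begin{lemma}\label{lem:low}
Let $Y_1,\dots,Y_n$ be independent standard Gaussian points in the low coordinates.
With probability at least $1/2$ there exist points $Y'_1,\dots,Y'_n$ such that
\[
\frac1N\sum_{i=1}^n\bigl(\mu_if(Y_i)+4f(Y'_i)\bigr)=\gamma(f)\qquad\text{for all }f\in\cQ(t).
\]
\end{lemma}

\begin{proof}
Let $\cQ_0=\{f\in\cQ(t):\gamma(f)=0\}$ and $M=\dim\cQ(t)$.
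Take further independent Gaussian points $Z_i,Z_i'$, and for $f\in\cQ_0$ put
\[
\phi_i(\theta)=f(Z_i\cos\theta+Z_i'\sin\theta).
\]
This is a trigonometric polynomial of degree at most $t$.
Let $\eta=3^{-t-1}$ and $\varepsilon=10(2t+3)\sqrt{M/n}$.
By Lemma~\ref{lem:sizes}, $\varepsilon\le2^{-(t/2)\log t+O(t)}$.
We claim that with probability at least $1/2$, all $f\in\cQ_0$ with $\|f\|=1$ satisfy
\begin{gather*}
\Bigl|\frac1N\sum_i\bigl(\mu_if(Y_i)+4\phi_i(0)\bigr)\Bigr|\le\varepsilon,\\
\frac1n\sum_i|\phi_i'(0)|\ge2\eta,\qquad \frac1n\sum_i\max_\theta|\phi_i(\theta)|\le2(2t+1).
\end{gather*}

The supremum in the first inequality has mean at most $\sqrt{5M/N}$, by Cauchy--Schwarz.
For the second, apply Lemma~\ref{lem:sample} to the polynomials $\nabla f(Z)\cdot Z'$, whose norm is at least $\|f\|$ by the Gaussian Poincar\'e inequality.
For the third, trigonometric interpolation gives $\max|\phi_i|\le\sum_{l=0}^{2t}|\phi_i(2\pi l/(2t+1))|$, and we apply Lemma~\ref{lem:sample} at each of these $2t+1$ angles.
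By Markov's inequality, all $2t+3$ errors are at most $\varepsilon$ with probability at least $1/2$.
This proves the claim.

Fix such an outcome. Put $h=\eta/(2t^2(2t+1))$, and for any $f\in\cQ_0$ let
\[
\theta_i=\frac{h\,\phi_i'(0)}{\max(\eta,|\phi_i'(0)|)},\qquad Y_i'(f)=Z_i\cos\theta_i+Z_i'\sin\theta_i .
\]
Then $|\theta_i|\le h$ and $\theta_i\phi_i'(0)\ge h(|\phi_i'(0)|-\eta)$.
Bernstein's inequality says that $|\phi_i''|\le t^2\max|\phi_i|$.
So for $\|f\|=1$, Taylor's formula gives
\[
\frac1n\sum_i\bigl(\phi_i(\theta_i)-\phi_i(0)\bigr)\ge h\eta-h^2t^2(2t+1)=\frac{h\eta}2 .
\]

Define a continuous map $R\colon\cQ_0\to\cQ_0$ by
\[
\langle R(f),p\rangle=\frac1N\sum_i\bigl(\mu_ip(Y_i)+4p(Y_i'(f))\bigr)\qquad(p\in\cQ_0).
\]
Since $4n/N\ge1/3$ and $h\eta=2^{-O(t)}$, we have $\langle R(f),f\rangle\ge h\eta/6-\varepsilon>0$ on the unit sphere.
By Brouwer's theorem $R(f)=0$ for some $f$, and the points $Y_i'(f)$ are as required.
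\end{proof}

Denote the middle real coordinates by $x_a$ and their degrees by $j_a$.
Put $s_{ab}=t-j_a-j_b-\max(j_a,j_b)$ and
\[
\cH=\cQ(t)\ \oplus\ \bigoplus_ax_a\,\cQ(t-2j_a)\ \oplus\ \bigoplus_{a\le b}x_ax_b\,\cQ(s_{ab}).
\]
Then $\dim\cH\le\dim\cQ(t)+S$.
A monomial of degree less than $3t/4$ has at most two middle factors.
Consequently, for $t/4<j\le e$,
\begin{equation}\label{eq:H}
\begin{minipage}{0.8\textwidth}
$\cH$ contains every real polynomial of degree at most $t-j$ in those low and middle coordinates that have degree at most $j$.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:middle}
There are $N$ nodes in the low and middle coordinates that determine $\cH$, and over which every polynomial $f$ of degree at most $t$ in these coordinates has average $\gamma(f)$.
\end{lemma}

\begin{proof}
Among the random points $Y_i$ of Lemma~\ref{lem:low} we reserve the following disjoint sets.
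For each $t/4<j<e$, take $4A_j$ sets of size $100\cdot9^{t-2j}\dim\cQ(t-2j)$.
For each pair $a<b$, take a set $B_{ab}$ of size $\dim\cQ(s_{ab})$.
This requires at most $400S\le n$ points.

Almost surely $B_{ab}$ determines $\cQ(s_{ab})$.
By Lemma~\ref{lem:sample} and Hoeffding's inequality, at least $A_j$ of the sets reserved for $j$ are good for $\cQ(t-2j)$, except with probability at most $\exp(-A_j/2)$.
These probabilities add up to less than $1/2$.
So we can fix an outcome for which the conclusion of Lemma~\ref{lem:low} holds, and for which each $x_a$ has its own set $B_a$ that is good for $\cQ(t-2j_a)$.

Place $\mu_i$ nodes over each $Y_i$, and four nodes over each $Y_i'$.
All their middle coordinates are $0$, with the following exceptions.
\begin{itemize}
\item Over each $Y\in B_{ab}$, four nodes have $(x_a,x_b)=(\pm\delta,\pm\delta)$.
\item Over each $Y\in B_a$, two nodes have $x_a=\pm\rho_Y$.
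\end{itemize}
As $B_a$ is good, for sufficiently small $\delta>0$ we can choose the numbers $\rho_Y>0$ so that $x_a^2p$ has average $\gamma(p)$ for all $p\in\cQ(t-2j_a)$.

A monomial of degree at most $t$ in the real coordinates has at most three middle factors.
If it has none, its average is correct by Lemma~\ref{lem:low}.
If some $x_a$ occurs to an odd power, its average is $0$, because the nodes are invariant under $x_a\mapsto-x_a$.
Otherwise it has the form $x_a^2p$.
So all averages are correct.

Suppose that $p_0+\sum x_ap_a+\sum x_ax_bp_{ab}\in\cH$ vanishes at all nodes.
An alternating sum over the four special nodes shows that $p_{ab}$ vanishes on $B_{ab}$, so $p_{ab}=0$ for $a<b$.
Over a point of $B_a$, the coordinate $x_a$ takes the three values $0,\pm\rho_Y$, while the other middle coordinates vanish.
Hence $p_a$ and $p_{aa}$ vanish on $B_a$ and are zero.

It remains to see that $p_0=0$.
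The points $Y_1,\dots,Y_n$ determine $\cQ(t)$ almost surely, since $n\ge\dim\cQ(t)$, and we may assume this of our outcome.
\end{proof}

\begin{theorem}\label{thm:cub}
Let $t$ be sufficiently large.
Suppose that $N\ge n_\kappa(e)$ if $t=2e$, and that $N\ge(1+2^{-t/6})n_\kappa(e)$ if $t=2e+1$.
Then there is a regular cubature formula of degree $t$ with $N$ nodes.
\end{theorem}

\begin{proof}
Let $\cV$ be spanned by the nonconstant monomials of degree at most $t$ that have charge $0$ or involve only low and middle variables.
Take the low and middle coordinates of the nodes from Lemma~\ref{lem:middle}, and set all high coordinates equal to $0$.

We view a function on the nodes as a vector in $\CC^N$, with inner product $\frac1N\sum v_i\overline{w_i}$.
Let $E_c\subseteq\CC^N$ be spanned by the monomials of charge $c$ and degree at most $t-e$ in the low and middle variables.
Let $T_c$ be the set of top variables of charge $c$. We claim that
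\begin{equation}\label{eq:room}
\dim E_c+|T_c|\le N\qquad\text{for every }c.
\end{equation}
For $t=2e$, the left side is at most the number of monomials of charge $c$ and degree at most $e$, so Corollary~\ref{cor:count} applies.
For $t=2e+1$, it is at most $\dim\cH+n_\kappa(e)$ by \eqref{eq:H} and Corollary~\ref{cor:count}, so Lemma~\ref{lem:sizes} applies.

By \eqref{eq:room}, we can assign to the variables in $T_c$ orthonormal vectors in $E_c^\perp$.
We do this for $c>0$, and use the conjugate vectors for $-c$, noting that $E_{-c}=\overline{E_c}$.
For $c=0$ we assign real orthonormal vectors in $E_0^\perp$ to the real coordinates.
This completes the choice of the nodes.

Consider a monomial in $\cV$.
If it involves only low and middle variables, it has the correct average by Lemma~\ref{lem:middle}.
If it has a high factor, then it has only one, and both its average and its Gaussian integral vanish.
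Otherwise it has charge $0$ and a top factor $y\in T_c$.
As there are no variables of degree $1$, it equals $y\overline{y'}$ with $y'\in T_c$, or $y\overline p$ with $p$ one of the monomials spanning $E_c$.
Its average is $\delta_{y,y'}$ or $0$ respectively, as required.

Finally let $0\ne f\in\cV$ have vanishing gradient at the nodes.
Let $y$ be a variable of largest degree occurring in $f$.
Then $\partial f/\partial y$ is a nonzero polynomial that vanishes at the nodes.
If $y$ is low or middle, this polynomial lies in $\cH\otimes\CC$, by \eqref{eq:H} and $\cQ(t)\subseteq\cH$.
This contradicts Lemma~\ref{lem:middle}.
If $y$ is top or high, then $\partial f/\partial y$ has a single charge $c$, has degree at most $t-e$, and involves no high variable.
So it equals $p+\sum_{y'\in T_c}\alpha_{y'}y'$, where $p$ is a combination of the monomials spanning $E_c$.
Orthogonality forces all $\alpha_{y'}$ to vanish.
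Then $p\in\cH\otimes\CC$ is nonzero and vanishes at the nodes, which is the same contradiction.
\end{proof}

\section{The minimum number of orbits}

\begin{lemma}[Fisher type bound, cf.\ \cite{DGS}]\label{lem:fisher}
Let $t\ge 2e$. For all large $m$, a weighted $t$-design that is a union of $G$-orbits has at least $n_\kappa(e)$ orbits.
\end{lemma}

\begin{proof}
The $n_\kappa(e)$ monomials of charge $0$ and degree at most $e$ give invariant functions in $\Hom_{(e,e)}$.
By Theorem~\ref{thm:clt} their Gram matrix converges to a positive definite matrix, so they are independent for large $m$.
If there were fewer orbits, a nonzero combination $f$ would vanish on the design.
But $|f|^2\in\Hom_{(t,t)}$ and $\EE|f|^2>0$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $t$ be any positive integer, and suppose there is a regular cubature formula of degree $t$ with $N$ nodes.
Then for all large $m$ there is a $t$-design that is the union of $N$ distinct free $G$-orbits.
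\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_N$ and $\cV$ be as in Definition~\ref{def:cub}, and let $\cV_\RR$ be the space of real polynomials in $\cV$.
Let $B_i$ be the neighbourhood of $\xi_i$ given by Corollary~\ref{cor:onto}.
Consider the map $(\RR^K)^N\to\cV_\RR^*$ that sends $N$ points to the average of their evaluations.
It sends $(\xi_i)$ to $\gamma$, and the third condition of Definition~\ref{def:cub} says that it is a submersion there.
So the image of $B_1\times\dots\times B_N$ contains a neighbourhood of $\gamma$.

By Theorem~\ref{thm:clt}, the functional $f\mapsto\EE(f\circ\Phi_m)$ lies in this neighbourhood for large $m$.
Hence there are $\xi_i'\in B_i$ with
\[
\frac1N\sum_if(\xi_i')=\EE(f\circ\Phi_m)\qquad(f\in\cV).
\]
By Corollary~\ref{cor:onto} we can choose, one after another, points $\omega_i$ in distinct free orbits with $\Phi_m(\omega_i)=\xi_i'$.
By Lemma~\ref{lem:span}, every invariant function in $\Hom_{(t,t)}$ has the correct average over $\omega_1,\dots,\omega_N$.
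The orbits have equal size, so averaging over $G$ shows that their union is a $t$-design.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $t_0$ such that the following holds for $t\ge t_0$, $e=\lfloor t/2\rfloor$, $\kappa\in\{1,2\}$, every positive integer $N$, and all $m\ge m_0(t,N)$.
\begin{enumerate}
\item If $N<n_\kappa(e)$, then no union of $N$ orbits of $G$ is a $t$-design, even with weights.
\item If $t$ is even and $N\ge n_\kappa(e)$, then some union of exactly $N$ orbits is a $t$-design.
\item If $t$ is odd, the same is true for $N\ge(1+2^{-t/6})n_\kappa(e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem:fisher}.
The others follow from Theorem~\ref{thm:cub} and Lemma~\ref{lem:transfer}.
\end{proof}

\begin{corollary}
Let $t=2e\ge t_0$ and let $m$ be sufficiently large.
The minimum number of $\cX_m$-orbits in a projective $t$-design is $a_{e,e}$.
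The minimum number of double cosets of $\cX_m$ in a unitary $t$-design is $n_2(e)$.
For $t\to\infty$ of either parity, with $e=\lfloor t/2\rfloor$ and $m$ large in terms of $t$, the two minima are
\[
(1+o(1))\,\frac1{(e!)^2}\prod_{i=0}^{e-2}(2^i+1)^\kappa=2^{\kappa t^2/8-t\log t+O(t)},
\]
with $\kappa=1$ and $\kappa=2$ respectively.
\end{corollary}

\begin{example}
Lemma~\ref{lem:transfer} also applies to small strength. Take $\kappa=1$ and $t=11$.
The only indecomposable binary self-dual codes of length at most $10$ are $\{00,11\}$ and the extended Hamming code \cite{Pless}, and $a_{4,4}=2$ by \cite{BOZ}.
So there are exactly three variables of degree at most $5$, all of degree $4$: a variable $x$ of length $(4,4)$, and variables $y,\overline y$ of lengths $(8,0)$ and $(0,8)$.

Take the two nodes with $x=\pm1$, $y=1$ and all other variables zero, and let $\cV$ be spanned by the nonconstant monomials of charge $0$ and degree at most $11$.
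These are $x$, $x^2$, $y\overline y$, and products of one further variable with $1$, $x$, $y$ or $\overline y$.
All of them have the correct average.
If $f\in\cV$ has vanishing gradient at both nodes, then differentiating by the further variables shows that they do not occur in $f$, and differentiating by $x$ and $y$ shows that $f=0$.

Hence for large $m$ there is a projective $11$-design consisting of two Clifford orbits.
By Lemma~\ref{lem:fisher}, two is the minimum for $8\le t\le11$.
\end{example}

\begin{remark}
The designs are exact, but the proof does not give explicit orbit representatives, and we have not estimated $t_0$ or $m_0$.
Theorem~\ref{thm:main} concerns the number of orbits and not the number of points.
It leaves open whether the Fisher type bound is attained for every even $t$, and what the exact minimum is for large odd $t$.
\end{remark}

\end{document}
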